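\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}

\title{Dark matter cosmic string of arbitrary width\\ in the spacetime of a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cosmic string threading a Kerr black hole has so far been described numerically or in the thin string limit. We treat strings of arbitrary width analytically, in the Abelian Higgs dark matter model with kinetic mixing and a Higgs portal. We prove that a smooth stationary string solution exists on every nonextremal Kerr background, for every winding number, and that it always pierces the horizon. To first order in the gravitational coupling, its renormalized action gives the change of the horizon area at any width. For large black holes the leading finite width correction to the area is a negative constant, independent of the mass and the spin. We prove this for all couplings without the portal and for generic couplings with it. For small rotating black holes the correction is positive and does not vanish with the mass. Finally, we show that the flux-expelled phase attributed to small extremal Kerr black holes does not exist with the regularity assumed in the literature. Such a horizon expels the condensate, but it is forced to carry a dark electric charge, and the magnetic field crosses it.
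\end{abstract}

\section{Introduction}

Cosmic strings are among the few relics of the early Universe which could carry information about hidden sectors of particle physics~\cite{vs}. If dark matter is charged under a broken $U(1)$ symmetry, its fields form Nielsen-Olesen vortices~\cite{no}. These communicate with visible matter through kinetic mixing and the Higgs portal~\cite{hlv}. The width of a dark string is set by unknown masses, so it need not be small compared with a black hole which captures the string. The combined system also bears on the no-hair conjecture.

A Schwarzschild black hole with a conical deficit was described in~\cite{afv}, and its rotating counterpart in~\cite{gm}. The first law with a varying deficit was formulated in~\cite{agk17}. Numerical solutions and a thin string approximation for an Abelian Higgs vortex on the Schwarzschild background were given in~\cite{agk95}. Small extremal Reissner-Nordstr\"om black holes were then found to expel the vortex~\cite{cha,beg}. In flat spacetime the existence of symmetric vortices is classical~\cite{bc}, and their uniqueness for all couplings was proved recently~\cite{mur}. We know of no existence proof for a string threading a black hole, even a static one.

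The Kerr case was analyzed by Gregory, Kubiz\v{n}\'ak and Wills~\cite{gkw} (see~\cite{kub} for a review and~\cite{nr,ads} for other backgrounds). They constructed the vortex numerically and computed its backreaction in the thin string limit, where they reported a shift of the ergosphere. For small extremal black holes they proposed a phase in which both the condensate and the flux are expelled. They found it hard to confirm numerically and conjectured that it is unstable. Nakonieczny, Nakonieczna and Rogatko~\cite{nnr} extended this analysis to the dark sector. They obtained the thin string metric and horizon area, and solved the equations with a Higgs portal numerically for selected parameters.

Our aim is to remove the thin string assumption and the numerical input from the results of~\cite{nnr}. The ordinary Abelian Higgs model is included as a special case. There are two obstacles. The action is indefinite, and frame dragging contributes a negative term even when the electric potential vanishes. Moreover, the action of an infinite string diverges.

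The paper has the following structure. In section~\ref{s2} we construct the string on any nonextremal Kerr background. Section~\ref{s3} deals with its backreaction on the horizon area. Section~\ref{s4} is devoted to extremal black holes, and section~\ref{s5} summarizes the results and their limitations.

\section{Abelian Higgs dark matter vortex in the Kerr spacetime}
\label{s2}

We use the model of section~3 of~\cite{nnr}, with lengths measured in units of the inverse dark scalar mass parameter. The modulus of the dark scalar is $\eta_dY$, the Higgs field is $\sqrt2\eta_dH$, and $P_\mu$ is the gauge invariant dark vector, with field strength $P_{\mu\nu}$. After the kinetic terms are diagonalized, the action is
\begin{align}
S&=-\eta_d^2\int d^4x\sqrt{-g}\Big[(\na Y)^2+(\na H)^2+Y^2P_\mu P^\mu+\frac\beta2P_{\mu\nu}P^{\mu\nu}+U\Big],\label{action}\\
U&=\tfrac14(Y^2-1)^2+2\lambda_pY^2H^2+\lambda H^4-m_h^2H^2+\text{const}.\nonumber
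\end{align}
The kinetic mixing $\kappa$, with $|\kappa|<1$, enters through a factor $1-\kappa^2$ in $\beta>0$. The induced visible Maxwell field is $-\kappa P_{\mu\nu}/e_d$, where $e_d$ is the dark charge.

We write $u=(Y,H)$, with $Y,H\ge0$, and assume that both symmetries are broken in a stable vacuum. This means that
\be
\lambda>4\lambda_p^2,\qquad m_h^2>2\lambda_p,\qquad \gamma:=1-2\lambda_pm_h^2/\lambda>0 .
\ee
The parameters of~\cite{nnr} satisfy these conditions. For a suitable additive constant, $U$ is then a positive definite quadratic form in $Y^2-Y_0^2$ and $H^2-H_0^2$, with $Y_0,H_0>0$. Hence it lies between two positive multiples of $|u-u_0|^2+|u-u_0|^4$, where $u_0=(Y_0,H_0)$. The Abelian Higgs model corresponds to $\lambda_p=0$, $H\equiv H_0$.

With $x=\cos\theta$, the Kerr line element reads
\be\label{kerr}
ds^2=-\alpha^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
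\ee
where $\rho^2=r^2+a^2$, $\Sigma=r^2+a^2x^2$, $\Delta=\rho^2-2Mr$ and
\be
D=\rho^2+\frac{2Ma^2r(1-x^2)}{\Sigma},\quad \varpi^2=D(1-x^2),\quad \alpha^2=\frac\Delta D,\quad \omega=\frac{2Mar}{\Sigma D}.
\ee
The horizon $r=r_+$ has area $A=8\pi Mr_+$, angular velocity $\Omega_H=\omega(r_+)$ and surface gravity
\be\label{kap}
\kappa_H=\frac{4\pi(r_+-M)}{A}=\frac1{4M}\Big(1-\frac{a^2}{r_+^2}\Big).
\ee
Until section~\ref{s4} we take $0\le a<M$. The symbols $C,c$ denote positive constants which may depend on the couplings, on $a/M$ and on the winding number $N\ge1$, but not on $M$ or $r$.

We take $P_\mu dx^\mu=P(d\phi-\omega dt)+Vdt$, where $u,P,V$ depend on $r$ and $x$. The boundary conditions are $P=N$ on the axis and $V=0$ on the horizon. The bracket in~\eqref{action} becomes $\cE-\cK$, with
\be
\cE=|\na u|^2+U+\frac{Y^2P^2+\beta|\na P|^2}{\varpi^2},\qquad
\cK=\frac{Y^2V^2+\beta|\na V-P\na\omega|^2}{\alpha^2}.
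\ee
It is integrated with the measure $d\nu=2\pi\Sigma\,dr\,dx$. In terms of $\Pi=(\na V-P\na\omega)/\alpha^2$, the equations of motion are
\begin{align}
\Box Y&=\Big(\frac{P^2}{\varpi^2}-\frac{V^2}{\alpha^2}\Big)Y+\frac12\partial_YU,\qquad \Box H=\frac12\partial_HU,\label{eY}\\
\beta\,\na\cdot\frac{\na P}{\varpi^2}&=\frac{Y^2P}{\varpi^2}+\beta\,\na\omega\cdot\Pi,\qquad\qquad
\beta\,\na\cdot\Pi=\frac{Y^2V}{\alpha^2}.\label{eP}
\end{align}
The $r$ and $\theta$ components of the vector equation hold identically. We shall maximize over $V$, as is done for the Klein-Gordon-Maxwell system in flat space~\cite{bf}, and then minimize over $u$ and $P$.

\subsection*{Control of the frame dragging term}

For $V=0$ the Lagrangian contains the negative term $-\beta\sigma^2P^2$, where $\sigma^2=|\na\omega|^2/\alpha^2$. Since $\omega$ is constant on the horizon, $\sigma^2$ is continuous there, and $\sigma^2\le CM^4/r^8$. To control this term we use Wald's observation that $\partial_\phi$ is a vacuum Maxwell potential~\cite{wald}. Related positivity properties of axisymmetric Maxwell fields appear in~\cite{gud}.

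For any metric of the form~\eqref{kerr}, the Bochner identity for the Killing vector $\partial_\phi$ reads
\be\label{ric}
\Box\ln\varpi^2+\sigma^2\varpi^2=-2R_{\phi\phi}/\varpi^2 .
\ee
For the Kerr metric it gives
\be\label{super}
-\partial_x\big(D^{-1}\partial_x\varpi^2\big)=\Sigma\sigma^2\varpi^2+Z,\qquad Z=\partial_r\big(\Delta D_r/D\big).
\ee
The function $Z$ is positive for $r\ge r_+$. Indeed, put $z=a^2x^2/r^2<1$ and $b=Ma^2(1-x^2)/r^3<1$. Then
\be
D_r=2r\Big[1-b\frac{1-z}{(1+z)^2}\Big]\in(0,2r],\qquad D_{rr}=2-4b\frac{3z-1}{(1+z)^3}\ge1,
\ee
because $(1+z)^3-4(3z-1)=(z-1)^2(z+5)\ge0$. Using $D\ge\rho^2$ we find
\be
DZ=D_r\Big(\Delta_r-\frac{\Delta D_r}{D}\Big)+\Delta D_{rr}\ge D_r\,\frac{2M(r^2-a^2)}{\rho^2}>0 .
\ee
At infinity $Z\to2$ and $\Sigma\sigma^2\varpi^2\to0$. Therefore the number $w=\sup\,\Sigma\sigma^2\varpi^2/(\Sigma\sigma^2\varpi^2+Z)$ is less than one. By scaling, it depends only on $a/M$.

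Let $p(x)$ have compact support in $(-1,1)$. We expand $\int D^{-1}(p_x-p\,\partial_x\ln\varpi^2)^2dx\ge0$, integrate the cross term by parts and use~\eqref{super}. This gives the Hardy inequality
\be\label{hardy}
\int_{-1}^1\Sigma\sigma^2p^2dx\le w\int_{-1}^1\frac{p_x^2}{D}\,dx ,
\ee
which extends by density to all $p$ vanishing at $x=\pm1$.

We split $\cE=\cE_r+\cE_x$, where $\cE_r$ collects the terms with radial derivatives, and define
\be
I(r)=2\pi\int\Sigma\,\cE_x\,dx,\qquad n(r)=2\pi\beta\int\Sigma\sigma^2P^2dx,\qquad \cR=\int\cE_r\,d\nu .
\ee
The magnetic part of $I$ is $2\pi\beta\int P_x^2D^{-1}dx$. We write $P^2\le(1+\delta)(P-N)^2+(1+\delta^{-1})N^2$, with $(1+\delta)w<1$, and apply~\eqref{hardy} to $P-N$. On every sphere, including those which meet the ergoregion, this yields
\be\label{coerc}
I-n\ge cI-C/r^2 .
\ee

\subsection*{Energy of the string on a sphere}

In flat spacetime, a profile $u(R),P(R)$ with $P(0)=N$ has energy density $\sum_ie_i$, where
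\be
e_1=|u'|^2,\qquad e_2=\beta P'^2/R^2,\qquad e_3=Y^2P^2/R^2,\qquad e_4=U .
\ee
Let $T(\ell)=2\pi\int_0^\ell\sum e_i\,RdR$. The tension is $\eta_d^2\mu$, with $\mu=\inf T(\infty)$. By the Cauchy-Schwarz inequality, a bound on the energy implies $|P-N|\le CR$, so the condition $P(0)=N$ survives weak limits. The infimum is thus attained, by lower semicontinuity. We call a minimizer $(u_*,P_*)$ a ground state. It is a smooth vortex, with $P_*'=O(R)$ at the origin.

If $|P-N|\le CR$, the inequality $Y_0^2\le2Y^2+2(Y-Y_0)^2$ gives
\be\label{Pb}
P^2\le CR^2(e_3+e_4)\qquad\text{for }R\ge1 .
\ee
Consider any profile on $[0,\ell]$ with $T(\ell)\le\mu$, and let $1\le R\le\ell-1$. Multiply $(u-u_0,P)$ by a function which falls linearly from one to zero on $[R,R+1]$, and continue the profile by the vacuum. By~\eqref{Pb} and the bounds on $U$, the energy in this interval grows at most by a constant factor. The new profile has energy at least $\mu$, so
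\be
\mu-T(R)\le C\,[T(R+1)-T(R)] .
\ee
Hence $\mu-T$ decreases by a fixed factor in each unit step, as in the hole-filling method~\cite{wid}. It follows that \emph{every} profile satisfies
\be\label{tail}
T(\ell)\ge\mu-Ce^{-c\ell}.
\ee
In particular, the energy of a ground state decays exponentially. By its field equations, so do $u_*-u_0$, $P_*$ and their derivatives. If a nonincreasing Lipschitz function $W(R)$ goes from $W(0)=1$ to zero, then~\eqref{tail} gives
\be\label{layer}
2\pi\int W\sum e_i\,RdR=\int|W'|\,T\,dR\ge\mu-C\int|W'|e^{-cR}dR .
\ee

On each hemisphere of a sphere $r=\text{const}$ we use the coordinate $R=\rho\sin\theta$. Then $I=I_++I_-$, where $I_\pm=2\pi\int_0^\rho\sum w_ie_i\,RdR$ and
\be\label{weights}
w_1=|x|,\qquad w_2=\frac{R^2}{\varpi^2}w_1,\qquad w_3=\frac{R^2}{\varpi^2}w_4,\qquad w_4=\frac{\Sigma}{\rho^2|x|}.
\ee
These weights obey $w_i\ge1-C_0R^2/\rho^2$ for some $C_0\ge2$. Choosing $W=(1-C_0R^2/\rho^2)_+$ in~\eqref{layer}, we get $I_\pm\ge\mu-C/r^2$.

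Suppose that $I$ is bounded by a fixed constant. Then $|P-N|^2\le(1-|x|)\int P_x^2dx\le CR^2$, and~\eqref{Pb} implies
\be\label{nb}
n\le\frac C{r^4}\Big[\min(1,r^2)+\int R^2\,\Sigma\,\cE_x\,dx\Big]\le\frac C{r^2}.
\ee
If $I$ is large, we use~\eqref{coerc} instead. In both cases
\be\label{lower}
I-n\ge2\mu-C/r^2 .
\ee

We also need the case of near equality. Take any sequence of spheres and configurations with $r\to\infty$ and $I-n\to2\mu$, where $M$ may vary. By~\eqref{coerc} and~\eqref{nb}, $I_\pm\to\mu$, while $w_i\to1$ locally uniformly. Any weak limit of the profiles has flat energy at most $\mu$. It is therefore a ground state, and none of the four terms loses energy in the limit. Weak convergence together with convergence of the norms gives, along a subsequence,
\be\label{comp}
w_ie_i\to e_i^*\ \text{ in }L^1(RdR),\qquad r^2n\to0 .
\ee
The second statement follows from the first one and~\eqref{nb}.

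\subsection*{Solution of the equations of motion}

We admit all pairs $(u,P)$ with $P=N$ on the axis and $\cE$ integrable on each region $r<L$. The renormalized action is
\begin{align}
\cF[u,P]&=-2\mu(r_+-M)+\int_{r_+}^\infty(I-n-2\mu)\,dr+\cR+\cG,\label{F}\\
\cG&=\sup_V\int\big[2\beta P\na\omega\cdot\na V-\beta|\na V|^2-Y^2V^2\big]\frac{d\nu}{\alpha^2},
\end{align}
where $V$ is smooth and has compact support in $r>r_+$. The integrand of $\cG$ equals $\beta\sigma^2P^2-\cK$, so $0\le\cG\le\int n\,dr$. Let $F=\inf\cF$.

The estimate~\eqref{lower} bounds $F$ from below. For an upper bound we insert $u_*(R),P_*(R)$. For $R\le\rho/2$ we have $|w_i-1|\le CR^2/\rho^2$. For $R>\rho/2$ the densities are exponentially small, and $1/|x|$ is integrable. Moreover, $\partial_r=(rR/\rho^2)\partial_R$ on these functions. Hence $I\le2\mu+C/r^2$ and $\cR\le C/M$, and for all $M>0$
\be\label{Fb}
|F+2\mu(r_+-M)|\le C/M .
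\ee

Take a minimizing sequence. By~\eqref{coerc} and~\eqref{lower}, $\int_{r<L}\cE\,d\nu$ is bounded for each $L$. A subsequence of $(u,P)$ converges weakly in $H^1$, strongly in $L^2$ and almost everywhere on each such region. The axis condition, $P-N\in L^2(dr;H_0^1(-1,1))$, is preserved. The integral of $\cE$ over $r<L$ is lower semicontinuous, and that of $n$ is continuous. The functional $\cG$ is lower semicontinuous as a supremum of continuous functionals. By~\eqref{lower}, the region $r>L$ contributes at least $-C/L$. Letting $L\to\infty$, we see that the limit is a minimizer.

For the minimizer, $\int^LI\,dr$ grows at most linearly and $n\le CM^4r^{-6}(1+r^2I)$, so $\int n\,dr<\infty$. Complete the space of test functions in the norm $\|V\|^2=\int(\beta|\na V|^2+Y^2V^2)\alpha^{-2}d\nu$. By the Riesz theorem, the supremum $\cG$ is attained at a unique $V$, which solves the second of equations~\eqref{eP}. Since $\|V\|^2\ge2\pi\beta\int DV_r^2\,dr\,dx$, the classical Hardy inequality bounds $\int_{r<L}V^2\alpha^{-4}d\nu$ by a multiple of $\|V\|^2$.

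A smooth variation of $(u,P)$, with compact support off the axis and the horizon, thus changes the quadratic and linear forms in $\cG$ by bounded forms. The maximizer depends differentiably on the variation, so $\cG$ may be differentiated at fixed $V$. The sign constraints play no role, because $\cF$ is even in $Y$ and in $H$. We obtain all the equations~\eqref{eY}--\eqref{eP}, together with
\be\label{onshell}
F=\lim_{L\to\infty}\Big[\int_{r<L}(\cE-\cK)\,d\nu-2\mu(L-M)\Big].
\ee

It remains to prove regularity. The auxiliary Riemannian metric
\be
\alpha^2d\tau^2+\varpi^2d\phi^2+\Sigma(dr^2/\Delta+d\theta^2),\qquad \tau\sim\tau+2\pi/\kappa_H,
\ee
is smooth on $\mathbb R^2\times S^2$. The axis and the horizon have codimension two in this manifold, and hence zero $H^1$ capacity. Consider the fields
\be
\Psi=Ye^{iN\phi},\qquad H,\qquad \mathbf b=(P-N)\,d\phi,\qquad \mathbf v=V\,d\tau .
\ee
By the Hardy inequalities in $x$ and in $r$, the functions $|\mathbf b|/\varpi$ and $|\mathbf v|/\alpha$ are locally in $L^2$. Therefore $\mathbf b,\mathbf v\in H^1_{loc}\subset L^4_{loc}$. Next, $NY/\varpi\le Y|P|/\varpi+Y|\mathbf b|$ shows that $\Psi\in H^1_{loc}$.

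Both one-forms are coclosed. Rotation enters only through the term $|d\mathbf v-P\,d\omega\wedge d\tau|^2$, in which $d\omega\wedge d\tau$ is a smooth form and $P=N+\mathbf b(\partial_\phi)$. Thus $X=(\Psi,H,\mathbf b,\mathbf v)$ solves an elliptic system
\be
\na^2X=f,\qquad |f|\le\text{const}\cdot(1+|X|)(1+|X|^2+|\na X|)\quad\text{locally}.
\ee
Since $f\in L^{4/3}_{loc}\subset H^{-1}_{loc}$, the system holds across the axis and the horizon as well.

We now apply the usual four-dimensional regularity argument (cf.~\cite{uhl}). Write $f=f_1\na X+f_2X+f_3$, with $f_1\in L^4$ and $f_2,f_3\in L^2$. On a small ball, the first two terms are a small perturbation of $\na^2:W^{2,s}\to L^s$, for any $4/3\le s<2$. So $X\in W^{2,s}_{loc}$ for these $s$, and then $f\in L^3_{loc}$. Hence $X$ is bounded, and it is smooth by iteration.

Smooth invariant functions are smooth in $r$, and $V/(r-r_+)$ is one of them. Put $\tilde\phi=\phi-\Omega_Ht$. The scalar $Ye^{iN\tilde\phi}$ and the gauge potential $(P-N)d\tilde\phi+[V-(\omega-\Omega_H)P]dt$ are then smooth in Kruskal coordinates. Since $\cF$ is finite, $Y\not\equiv0$, and the strong maximum principle on $\mathbb R^2\times S^2$ gives $Y>0$ off the axis. Finally, $I-n-2\mu$ is integrable. It therefore tends to zero outside a set of radii of finite measure, and~\eqref{comp} applies. We have proved the following.

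\medskip\noindent
{\it For every $M>0$, $0\le a<M$ and $N\ge1$, the equations~\eqref{eY}--\eqref{eP} have a solution which minimizes $\cF$ and is smooth up to and including the axis and the horizon. The condensate vanishes only on the axis, so the string pierces the horizon. As $r\to\infty$ outside a set of finite measure, the profiles on both hemispheres approach, in energy, the flat ground states with winding number $N$.}

\section{Backreaction of a vortex of arbitrary width}
\label{s3}

We work to first order in $\epsilon=8\pi G\eta_d^2$. Let $\delta g$ be any solution of the linearized Einstein equations which is sourced by the string of section~\ref{s2} and is smooth at the bifurcation sphere.

We use the following form of the linearized constraints~\cite{iw}. Each Killing vector $\xi$ of the background has an associated surface charge, linear in $\xi$ and $\delta g$. The difference between its values on two spheres is the matter Killing energy $-\int T^t{}_\mu\xi^\mu d\nu$ between them. For $\chi=\partial_t+\Omega_H\partial_\phi$, its value on the bifurcation sphere is $\kappa_H\delta A/8\pi G$.

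The energy momentum tensor of~\eqref{action} and the equation for $V$ give
\begin{align}
-\eta_d^{-2}\,T^t{}_\mu\xi^\mu&=\xi^t(\cE-\cK)+\frac{2Y^2V}{\alpha^2}\,\xi^\mu P_\mu+2\beta\,\Pi\cdot\na(\xi^\mu P_\mu)\nonumber\\
&=\xi^t(\cE-\cK)+2\beta\,\na\cdot(\Pi\,\xi^\mu P_\mu).
\end{align}
The flux of the last term through the sphere $r=L$ accounts for the usual contribution of a vector field to the surface charge. We denote the total charge by $\delta{\cal H}_\xi(L)$. Then $\delta J=-\delta{\cal H}_{\partial_\phi}$ does not depend on $L$. Since $\chi^\mu P_\mu=0$ on the horizon,
\be
\delta{\cal H}_{\partial_t}(L)-\Omega_H\delta J=\frac{\kappa_H\delta A}{8\pi G}+\eta_d^2\int_{r<L}(\cE-\cK)\,d\nu .
\ee
The energy is measured relative to the string without a black hole. Following the standard prescription~\cite{hh}, we subtract the energy of a free string of length $2L$, weighted by the lapse $1-M/L$:
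\be
\delta E=\lim_{L\to\infty}\big[\delta{\cal H}_{\partial_t}(L)-2\eta_d^2\mu(L-M)\big].
\ee
The limit exists by~\eqref{onshell}, and $\delta E=\kappa_H\delta A/8\pi G+\Omega_H\delta J+\eta_d^2F$. Combining this with~\eqref{kap} and~\eqref{Fb}, we conclude that {\it at fixed $E$ and $J$, for a string of any width,}
\be\label{area}
\delta A=-\frac{\epsilon F}{\kappa_H},\qquad\qquad \Big|\delta A-\frac{\epsilon\mu}{2\pi}A\Big|\le C\epsilon .
\ee

The term $\epsilon\mu A/2\pi$ is the known conical result. Indeed, the Kerr metric with $\phi\to k\phi$, where $k=1-\epsilon\mu/2\pi$, has $GE=kM$, $GJ=k^2Ma$ and area $8\pi kMr_+$. At fixed $E$ and $J$ its area is proportional to $1/k$. Correspondingly, $r_+-M$ is the thermodynamic length of~\cite{agk17}. The decrease of the area found in~\cite{nnr} refers instead to fixed metric parameters.

Everything so far applies also to the model with two vortices in section~2 of~\cite{nnr}. One reads $Y^2P^2$ and $Y^2V^2$ as sums over the two sectors, and $\beta$ as a constant positive definite matrix. We now return to~\eqref{action} and determine the finite width correction in the two limits.

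\subsection*{Large black holes}

We need the flat ground state to be unique. For $\lambda_p=0$ this holds for all $\beta$ and $N$ by the theorem of~\cite{mur}. For $\lambda_p\ne0$ it holds for all but countably many $\beta$, by the following argument.

The tension is an infimum of affine functions of $\beta$. It is therefore concave, and differentiable outside a countable set. At a point of differentiability all ground states have the same magnetic energy $\beta\,d\mu/d\beta$. A ground state has $P\ge0$, since for given $Y$ the energy is strictly convex in $P$ and unchanged by $P\to|P|$. The field equations then give $Y,P>0$ for $R>0$.

From two ground states form the pairs $(\max Y,P_-=\min P)$ and $(\min Y,P_+=\max P)$. Distribute $\max H$ and $\min H$ between them so that the sum of the portal terms does not increase. The sum of the energies does not increase either, so both new profiles are ground states. Their magnetic fields $B_\pm=-P_\pm'/R$ obey $B'=-Y^2P/\beta R<0$. Therefore
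\be\label{major}
\int(B_-^2-B_+^2)\,RdR=-\int(B_-+B_+)'\,(P_+-P_-)\,dR
\ee
is positive unless $P_+\equiv P_-$. Thus $P$ is unique, and the field equations determine $Y$ and then $H$.

The same argument recovers what we need from~\cite{mur}. For $\lambda_p=0$ we have $Y\le1$, and the magnetic and potential energies are equal by scaling. The left side of~\eqref{major} is then nonpositive for every $\beta$.

Assume uniqueness, and let $m_i=2\pi\int e_i^*R^3dR$. The flat field equations imply
\be
[R(e_1+e_2-e_3-e_4)]'=-e_1+e_2+e_3-e_4,\qquad \beta(P'/R)'=Y^2P/R .
\ee
Multiplying these relations by $R^3$ and $R^2P$, respectively, and integrating, we get
\be\label{mom}
m_1+2m_2=m_3+2m_4,\qquad m_2+m_3=2\pi\beta N^2 .
\ee
The weights~\eqref{weights} have the expansions $w_i=1+k_iR^2+O(R^4/\rho^4)$ for $R\le\rho/2$, with
\be
k_1=-\frac1{2\rho^2},\qquad k_4=\frac{r^2-a^2}{2\rho^4},\qquad k_2-k_1=k_3-k_4=-\frac{2Ma^2r}{\rho^6}.
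\ee
Put $k_0=\Delta r^2/\rho^6$. As $M\to\infty$ at fixed $a/M$, the trial fields $u_*(R),P_*(R)$ give
\be\label{Q}
F+2\mu(r_+-M)\le2Q+O(M^{-3}),\qquad Q=\int_{r_+}^\infty\Big[\sum_{i=1}^4k_im_i+k_0(m_1+m_2)\Big]dr .
\ee
The term with $k_0$ comes from $\cR$.

Let us prove the matching lower bound. For the minimizers put $r=Ms$ and $f_M(s)=M^2(I-n-2\mu)$, so that $f_M\ge-C/s^2$. Fix $s$ and consider a subsequence along which $f_M(s)$ is bounded. Then~\eqref{comp} holds. For $R_0\ge1$ take
\be
W=\big(1-2C_0(R^2-R_0^2)_+/\rho^2\big)_+ .
\ee
For large $\rho$ we have $w_i\ge1/3$ wherever $W>0$. Hence $w_i\ge W-3C_0R_0^2w_i/\rho^2$ for $R>R_0$, and~\eqref{layer} gives
\begin{align}
\rho^2(I_\pm-\mu)\ge{}&2\pi\int_0^{R_0}\sum\rho^2(w_i-1)e_i\,RdR\nonumber\\
&-6\pi C_0R_0^2\int_{R_0}^\rho\sum w_ie_i\,RdR-CR_0e^{-cR_0}.
\end{align}
We let $M\to\infty$, using~\eqref{comp}, and then $R_0\to\infty$. The result is $\liminf f_M(s)\ge2M^2\sum k_im_i$, where the right side depends only on $s$. Fatou's lemma yields the first part of $Q$.

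By~\eqref{Fb}, $f_M$ is bounded in $L^1(ds)$. Along a subsequence, then, $I-n\to2\mu$ for almost every $s$. By~\eqref{coerc} and the argument leading to~\eqref{comp}, the fields converge to $(u_*,P_*)$ weakly in $L^2_{loc}(ds\,dR)$. At fixed $x$ we have $M\partial_r=\partial_s+(Mr/\rho^2)R\partial_R$. So $M\partial_r(u,P)$ converges to $(Mr/\rho^2)R\,(u_*',P_*')$ as a distribution. Weak lower semicontinuity gives
\be
\liminf M\cR\ge2M(m_1+m_2)\int_{r_+}^\infty k_0\,dr,
\ee
where again the right side does not depend on $M$. Since $\cG\ge0$, the bound~\eqref{Q} is an equality up to $o(1/M)$.

To evaluate $Q$, note that $k_0+k_1=k_4-2Mr^3/\rho^6$. With $j=a^2/r_+^2$,
\be
\int_{r_+}^\infty k_4\,dr=\frac1{4M},\qquad \int_{r_+}^\infty\frac{2Mr^3}{\rho^6}dr=\frac{2+j}{8M},\qquad \int_{r_+}^\infty\frac{2Ma^2r}{\rho^6}dr=\frac j{8M}.
\ee
Hence $4MQ=m_3+m_4-\frac j2(m_1+2m_2+m_3)$. By~\eqref{mom} this equals $(1-j)(m_3+m_4)$, so $Q=\kappa_H(m_3+m_4)$. The surface gravity cancels in~\eqref{area}, and we arrive at the following result.

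\medskip\noindent
{\it Let $\lambda_p=0$, or let $\beta$ lie outside a countable set. As $M\to\infty$ at fixed $a/M$,}
\be\label{main}
\frac{\delta A}{\epsilon}=\frac{\mu A}{2\pi}-4\pi\int_0^\infty\big[Y_*^2P_*^2+R^2U(u_*)\big]R\,dR+o(1).
\ee
{\it The correction is negative and depends neither on the mass nor on the spin.}
\medskip

At critical coupling ($\lambda_p=0$, $\beta=1$), the Bogomolny equations $Y'=YP/R$ and $P'/R=(Y^2-1)/2$ give $\mu=2\pi N$ and $e_2=e_4$. Then~\eqref{mom} gives $m_3+m_4=2\pi N^2$, so that
\be\label{bps}
\delta A=\epsilon\,\big[NA-4\pi N^2+o(1)\big].
\ee
A constant shift is what one would expect if the leading width correction to the string action is the worldsheet Euler density, as it is in flat spacetime~\cite{abgs}.

\subsection*{Small black holes}

Let $M\le1$, and consider the vacuum Kerr-Newman potential
\be\label{KN}
P_\mu dx^\mu=N\,d\phi-\frac{qr}{\Sigma}(dt-a\sin^2\theta\,d\phi).
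\ee
For $q=Na/r_+$ its component $V$ vanishes on the horizon and at infinity. It is therefore the maximizer which corresponds to $Y=0$ and $P=N+p$, where $p=qar\sin^2\theta/\Sigma$. The action of this field is
\be
-\beta q^2\int\mathrm{Re}\,(r-iax)^{-4}d\nu=-2\pi\beta q^2/M .
\ee

As a trial pair we take $(u_*,P_*+p)$. The terms of $\cE$ without $p$ contribute at most $C$ to $\cF$, because their energy per unit radius is bounded for $r\le1$. The other terms of $\cE$, apart from $\beta|\na p|^2/\varpi^2$, are bounded by $CMr^{-3}e^{-cR}+CM^2r^{-4}$. Their integral is also at most $C$.

In $\cK$ we drop $Y^2V^2$, which can only increase $\cF$. We also replace $P_*$ by $N$ there. This costs $O(M)$, since the $L^2(d\nu)$ norms of $\sigma(P_*-N)$ and $\sigma(N+p)$ are $O(M^{3/2})$ and $O(M^{-1/2})$. Thus $F\le-2\pi\beta q^2/M+C$, and
\be\label{small}
\frac{\delta A}{\epsilon}\ge\frac{8\pi\beta N^2a^2}{r_+^2-a^2}-CM .
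\ee
{\it For $a\neq0$, the first order area shift stays bounded away from zero as $M\to0$ at fixed $a/M$,} whereas the conical formula predicts a shift of order $M^2$. The expansion in $\epsilon$ itself requires $\delta A\ll A$.

\subsection*{The ergosphere}

The thin string metric of~\cite{gkw}, as written in~\cite{kub}, is~\eqref{kerr} with $\varpi\to k\varpi$ and all other functions unchanged. The same prescription underlies the ergosphere shift in~\cite{nnr}. It leaves the first term of~\eqref{ric} intact and multiplies the second one by $k^2$. Outside the string we therefore have
\be
R_{\phi\phi}/\varpi^2=\frac{\epsilon\mu}{2\pi}\,\sigma^2\varpi^2+O(\epsilon^2).
\ee
This is small near the axis, but not in the ergoregion. For $a\ne0$ that metric violates the vacuum equations at the same order as the reported shift. Ricci flatness is restored by the further change $\omega\to\omega/k$. The result is the conical Kerr metric~\cite{gm}, in which $g_{tt}$ is unchanged.

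\section{Cosmic string and the extremal Kerr black hole}
\label{s4}

Let $a=M$ and $\lambda_p\ge0$, and put $y=r-M$. We consider any smooth solution in $y>0$ which has $Y>0$ off the axis and possesses a near-horizon limit. By this we mean that
\be
Y/\sin^N\theta,\qquad H,\qquad (P-N)/\sin^2\theta,\qquad v=2M^2V/y
\ee
converge to functions of $x$ as $y\to0$, uniformly and with two derivatives in $x$ and $\ln y$. This is weaker than the Taylor expansion in $y$ assumed in~\cite{gkw}.

Near the horizon, $D\to4M^2/(1+x^2)$ and $\omega=1/(2M)-y/(2M^2)+O(y^2)$. With a prime now denoting $d/dx$, the limiting fields obey
\begin{align}
\big((1-x^2)Y'\big)'&=\Big[\frac{(1+x^2)^2P^2}{4(1-x^2)}-v^2+\frac{M^2}2(1+x^2)(Y^2-1+4\lambda_pH^2)\Big]Y,\label{hY}\\
\big((1-x^2)H'\big)'&=M^2(1+x^2)(2\lambda H^2+2\lambda_pY^2-m_h^2)H,\label{hH}\\
\big((1+x^2)P'\big)'+\frac{4(P+v)}{1+x^2}&=\frac{M^2(1+x^2)^2}{\beta(1-x^2)}Y^2P,\label{hP}\\
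\beta\Big(\frac{1-x^2}{1+x^2}v'\Big)'&=M^2Y^2v .\label{hv}
\end{align}
For $\lambda_p=0$ these are the horizon equations of~\cite{gkw}. Multiplying~\eqref{hv} by $v$ and integrating, we see that $v$ is constant and $vY\equiv0$.

Suppose first that $Y\not\equiv0$ on the horizon. Then $v=0$, and $Y\le1$ by the maximum principle. The function $\psi=(1-x^2)/(1+x^2)$ annihilates the left side of~\eqref{hP}. We multiply~\eqref{hP} by $\psi$ and~\eqref{hY} by $Y$, and integrate:
\begin{align}
4N\beta&=M^2\int(1+x^2)Y^2P\,dx,\\
\int\frac{(1+x^2)^2Y^2P^2}{4(1-x^2)}dx&\le\frac{M^2}2\int(1+x^2)Y^2(1-Y^2)\,dx\le\frac{M^2}3 .
\end{align}
Since $4\int(1-x^2)Y^2dx\le16/3$, the Cauchy-Schwarz inequality gives
\be
M^3\ge3N\beta .
\ee
Unlike the bound of~\cite{gkw}, this one does not assume that the profiles are monotonic.

Suppose next that $Y\equiv0$ on the horizon. By~\eqref{hP}, $P+v$ is a combination of $\psi$ and $2x/(1+x^2)$. The conditions $P(\pm1)=N$ leave
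\be
v=-N,\qquad P=N+q\psi .
\ee
This is the horizon field of~\eqref{KN} with dark electric charge $q$, up to a constant in $P_t$. The magnetic flux through a hemisphere has magnitude $2\pi|q|/e_d$, in agreement with the known relation between charge and flux on extremal horizons~\cite{bh}. The flux-expelled phase is the case $q=0$. This value was selected in~\cite{gkw} on grounds of regularity, but the Kerr-Newman field is regular for every $q$. The actual restriction on $q$ comes from the exterior.

The maximum principle for~\eqref{hH} gives $H^2\le m_h^2/2\lambda$ on the horizon. Near it, the equation for $Y$ in~\eqref{eY} therefore implies $\partial_y(y^2\partial_yY)\le[{\cal L}_q+o(1)]Y$, uniformly in $x$, where
\be
{\cal L}_q=-\partial_x(1-x^2)\partial_x+\frac{N^2}{1-x^2}+N(q-2N)+\frac{(q-N)^2}4(1-x^2)-\frac{\gamma M^2}2(1+x^2).
\ee
Let $\Lambda$ be the lowest eigenvalue of ${\cal L}_q$, and $\varphi>0$ its eigenfunction. For the trial function $\sin^N\theta$ the mean of $x^2$ is $1/(2N+3)$, and we get
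\be\label{Lam}
\Lambda\le\Lambda_q:=N(q+1-N)+\frac{(N+1)(q-N)^2-2(N+2)\gamma M^2}{2(2N+3)}.
\ee

Put $f(y)=\int Y\varphi\,dx>0$, and take any $\delta\ge0$ with $\delta(\delta+1)>\Lambda$. For small $y$ we have $\partial_y(y^2\partial_yf)\le\delta(\delta+1)f$. This says that $y^{-\delta}f$ is a concave function of $y^{-2\delta-1}$. A positive concave function on a half-line cannot decrease, so
\be\label{grow}
\liminf_{y\to0}\,y^{-\delta}f(y)>0 .
\ee
Since $f\to0$, the choice $\delta=0$ must be inadmissible. Hence $\Lambda_q\ge\Lambda\ge0$.

For $q=0$ and $N\ge2$ this is impossible, because $\Lambda_0<N(1-3N/4)<0$. For $N=1$ the condition reads
\be\label{q}
q^2+3q+1\ge3\gamma M^2 .
\ee
It excludes $q=0$ when $\gamma M^2>1/3$. In the remaining range $\Lambda_0<1/5$, so for $q=0$ the estimate~\eqref{grow} holds with $\delta=1/5$. Then $\partial_rY$ is not even square integrable at the horizon, since that would imply $f=O(y^{1/2})$. For solutions with a near-horizon limit we have thus shown the following.

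\medskip\noindent
{\it If $M^3<3N\beta$, the condensate vanishes on the extremal horizon. Whenever it vanishes there, the horizon charge obeys $\Lambda_q\ge0$. A flux-expelled solution ($Y=0$ and $P=N$ on the horizon) with $\partial_rY$ square integrable near the horizon does not exist for any $M$, $N$ or $\beta$. If $N\ge2$ or $\gamma M^2>1/3$, it does not exist even without the integrability condition.}
\medskip

As an example take $N=\beta=1$ and $\lambda_p=0$, where flux expulsion was reported for $M\lesssim1.91$~\cite{gkw}. For $0.58\le M\le1.44$ the horizon is necessarily charged and crossed by magnetic flux. For $1.30\le M\le1.44$ the inequality~\eqref{q} gives $|q|\ge1$, so each hemisphere carries at least as much flux as the string itself.

\section{Conclusions}
\label{s5}

We have studied an Abelian Higgs dark matter string in the Kerr spacetime without assuming that it is thin. The Hardy inequality~\eqref{hardy} controls frame dragging on every sphere, and the estimate~\eqref{lower} bounds the renormalized action from below. Together they give a smooth piercing solution for every nonextremal black hole and every winding number. Earlier such solutions were known only numerically or approximately.

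The same action determines the first order change of the horizon area at any width, equation~\eqref{area}. For large black holes the conical result is corrected by the constant in~\eqref{main}, which equals $-4\pi\epsilon N^2$ at critical coupling. For small rotating black holes the correction has the opposite sign and dominates the conical term, as~\eqref{small} shows. The metric from which a shift of the ergosphere was inferred does not satisfy the vacuum equations at the required order.

A small extremal Kerr black hole expels the condensate, but no regular solution expels the flux as well. This may be the reason for the numerical sensitivity noted in~\cite{gkw}. Through kinetic mixing, the dark horizon charge is accompanied by a visible field of order $\kappa q/e_d$.

Several questions remain open. Gravity was treated to first order in $\epsilon$, and we have not constructed the metric perturbation explicitly. We have not addressed uniqueness or dynamical stability on the black hole background. The results of section~\ref{s4} are necessary conditions, and existence at exactly $a=M$ is not proved. Finally, for $N=1$ and $\gamma M^2\le1/3$ we have not excluded an uncharged horizon with a singular gradient of the condensate, of the kind discussed in~\cite{hks}. This range includes the smaller of the two extremal black holes considered in~\cite{nnr}.

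\begin{thebibliography}{99}
\bibitem{vs} A.~Vilenkin and E.P.S.~Shellard, {\it Cosmic Strings and Other Topological Defects}, Cambridge University Press (1994).
\bibitem{no} H.B.~Nielsen and P.~Olesen, Nucl. Phys. B 61 (1973) 45.
\bibitem{hlv} J.M.~Hyde, A.J.~Long and T.~Vachaspati, Phys. Rev. D 89 (2014) 065031.
\bibitem{afv} M.~Aryal, L.H.~Ford and A.~Vilenkin, Phys. Rev. D 34 (1986) 2263.
\bibitem{gm} D.V.~Gal'tsov and E.~Mas\'ar, Class. Quant. Grav. 6 (1989) 1313.
\bibitem{agk17} M.~Appels, R.~Gregory and D.~Kubiz\v{n}\'ak, {\it Black hole thermodynamics with conical defects}, arXiv:1702.00490.
\bibitem{agk95} A.~Ach\'ucarro, R.~Gregory and K.~Kuijken, Phys. Rev. D 52 (1995) 5729.
\bibitem{cha} A.~Chamblin, J.M.A.~Ashbourn-Chamblin, R.~Emparan and A.~Sornborger, {\it Can extreme black holes have (long) Abelian Higgs hair?}, gr-qc/9706004.
\bibitem{beg} F.~Bonjour, R.~Emparan and R.~Gregory, Phys. Rev. D 59 (1999) 084022.
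\bibitem{bc} M.S.~Berger and Y.Y.~Chen, J. Funct. Anal. 82 (1989) 259.
\bibitem{mur} K.~Murakami, {\it Uniqueness of axisymmetric vortices in the magnetic Ginzburg-Landau equations}, arXiv:2611.11360.
\bibitem{gkw} R.~Gregory, D.~Kubiz\v{n}\'ak and D.~Wills, {\it Rotating black hole hair}, JHEP 06 (2013) 023, arXiv:1303.0519.
\bibitem{kub} D.~Kubiz\v{n}\'ak, {\it Rotating black holes pierced by a cosmic string}, arXiv:1512.08807.
\bibitem{nr} {\L}.~Nakonieczny and M.~Rogatko, Phys. Rev. D 88 (2013) 084039.
\bibitem{ads} R.~Gregory, P.C.~Gustainis, D.~Kubiz\v{n}\'ak, R.B.~Mann and D.~Wills, JHEP 11 (2014) 010.
\bibitem{nnr} {\L}.~Nakonieczny, A.~Nakonieczna and M.~Rogatko, {\it Dark matter cosmic string in the gravitational field of a black hole}, arXiv:1707.02802.
\bibitem{bf} V.~Benci and D.~Fortunato, Rev. Math. Phys. 14 (2002) 409.
\bibitem{wald} R.M.~Wald, Phys. Rev. D 10 (1974) 1680.
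\bibitem{gud} N.~Gudapati, {\it A positive-definite energy functional for axially symmetric Maxwell's equations on Kerr-de Sitter black hole spacetimes}, arXiv:1710.11294.
\bibitem{wid} K.-O.~Widman, Manuscripta Math. 5 (1971) 299.
\bibitem{uhl} K.~Uhlenbeck, Commun. Math. Phys. 83 (1982) 31.
\bibitem{iw} V.~Iyer and R.M.~Wald, Phys. Rev. D 50 (1994) 846; J.~Sorce and R.M.~Wald, Phys. Rev. D 96 (2017) 104014.
\bibitem{hh} S.W.~Hawking and G.T.~Horowitz, Class. Quant. Grav. 13 (1996) 1487.
\bibitem{abgs} M.~Anderson, F.~Bonjour, R.~Gregory and J.~Stewart, Phys. Rev. D 56 (1997) 8014.
\bibitem{bh} J.~Bi\v{c}\'ak and F.~Hejda, Phys. Rev. D 92 (2015) 104006; N.~G\"urlebeck and M.~Scholtz, {\it The Meissner effect for axially symmetric charged black holes}, arXiv:1802.05423.
\bibitem{hks} G.T.~Horowitz, M.~Kolanowski and J.E.~Santos, JHEP 01 (2023) 162.
\end{thebibliography}

\end{document}
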